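\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}

\title[Largest rendezvous numbers]{Largest rendezvous numbers in normed spaces: cubes and cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gross--Stadje problem of maximizing rendezvous number for given diameter is solved over the class of $n$-dimensional real normed spaces. The largest ratio equals $1-2^{-n}$. It is attained only in $\ell_\infty^n$, by connected subsets of the edge skeleton of a cube that contain all the vertices. The result follows from a sharp isodiametric inequality for Riesz capacity with exponent $q \leq -1$, valid for every norm.

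For unit spheres, Wolf conjectured that the rendezvous number is at most $2-1/n$, with equality only for $\ell_1^n$. Hinrichs proved the inequality. The equality statement is proved here for all norms. The main tool is a sharp bound for caps: on the unit sphere of any $n$-dimensional normed space, a cap of radius $\rho<2$ has cone measure at least $\frac12 (\rho/2)^{n-1}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}
\label{sec:intro}

How close can the rendezvous number of a set come to its diameter? Gross \cite{G64} discovered that every compact connected metric space $K$ has exactly one number $r(K)$ with the following property: given any finite list of points in $K$, some point of $K$ has average distance $r(K)$ from them. When $K$ has more than one point, the ratio
\[
\frac{r(K)}{\diam(K)}
\]
lies in $[1/2,1)$. The problem of bounding it away from $1$ in terms of dimension goes back to Stadje \cite{S81} and Yost \cite{Y82}, and is surveyed by Cleary, Morris and Yost \cite{CMY86}.

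We maximize this ratio over all norms on $\R^n$, first among arbitrary connected sets and then among unit spheres, and we find all the maximizers.

Our capacity formulation follows Clark and Laugesen's work on Riesz capacity ratios \cite{CL24}. They treat diameter as an endpoint of the Riesz capacities with negative exponent, and find that extremal measures in that regime sit with equal weights on sets of equidistant points. Rendezvous numbers and non-Euclidean norms lie outside their paper, but a similar pattern appears. Their regular simplex gets replaced by the $2^n$ vertices of a cube in our first problem, and by the $2n$ vertices of a cross-polytope in the second.

\subsection*{Overview}
The results in Sections~\ref{sec:sets} and~\ref{sec:spheres} hold in every $n$-dimensional real normed space:
\begin{itemize}
\item[\small $\bullet$] (connected sets) $r(K) \leq (1-2^{-n}) \diam(K)$, with equality only for edge networks of a cube in $\ell_\infty^n$ (Theorem~\ref{th:gross}),
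\item[\small $\bullet$] (compact sets) the vertices of the cube maximize $q$-capacity for given diameter when $q \leq -1$ (Theorem~\ref{th:capacity}),
\item[\small $\bullet$] ($N$ points) the sum of distances is largest when the points are shared evenly among those vertices (Proposition~\ref{pr:finite}),
\item[\small $\bullet$] (unit spheres) the maximal value $2-1/n$ is attained only by $\ell_1^n$ (Theorem~\ref{th:wolf}),
\item[\small $\bullet$] (unit spheres) no cap has smaller cone measure than the cap of the same radius at a vertex of the cross-polytope (Theorem~\ref{th:caps}).
\end{itemize}
The problem in which the norm is held fixed and Euclidean is not solved here. It is discussed in Section~\ref{sec:examples}.

\subsection*{Potentials, capacity, and cone measure}
Throughout, $X$ is $\R^n$ with a norm $\|\cdot\|$, closed unit ball $B$ and unit sphere $S$. Distances and diameters refer to this norm. Two spaces are \textbf{isometric} if there is a linear isometry of one onto the other.

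The potential of a probability measure $\mu$ on a compact set $K \subset X$ is
\[
U^\mu(x) = \int_K \|x-y\| \, d\mu(y) .
\]
For $q<0$, the Riesz $q$-capacity is defined as in \cite{CL24}, with the given norm in place of the Euclidean one:
\[
\Capa_q(K) = \left( \max_\mu \int_K \! \int_K \|x-y\|^{-q} \, d\mu(x) d\mu(y) \right)^{\! -1/q} .
\]
The maximum is over probability measures on $K$, and a maximizer is called a $q$-equilibrium measure.

The \textbf{cone measure} on $S$ is the probability measure
\[
\sigma(E) = \frac{\Vol \{ \lambda y : y \in E, \ 0 \leq \lambda \leq 1 \}}{\Vol(B)} .
\]
It is invariant under $y \mapsto -y$ and gives positive mass to every nonempty open subset of $S$.

\subsection*{Known properties}
We rely on two published results. The first is the minimax form of Gross's theorem.
\begin{theorem}[Gross \cite{G64}; see also \cite{CMY86,FRa}] \label{th:minimax}
If $K \subset X$ is compact, connected and nonempty then
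\[
r(K) = \max_\mu \min_{x \in K} U^\mu(x) = \min_\mu \max_{x \in K} U^\mu(x) ,
\]
where $\mu$ ranges over probability measures on $K$ and both outer extrema are attained.
\end{theorem}
Call $\mu$ \textbf{optimal} for $K$ if $U^\mu \geq r(K)$ on $K$. Integrating this inequality against an optimal $\mu$ links the rendezvous number to capacity:
\begin{equation} \label{eq:link}
r(K) \leq \int_K U^\mu \, d\mu \leq \Capa_{-1}(K) .
\end{equation}

The second result concerns \textbf{equilateral sets}, in which all pairs of distinct points have the same distance.
\begin{theorem}[Petty \cite{P71}] \label{th:petty}
An equilateral set in $X$ has at most $2^n$ points. If it has exactly $2^n$ points, with common distance $d$, then $B$ is a parallelotope and the points are the vertices of a translate of $(d/2)B$.
\end{theorem}

\subsection*{Related literature}
The relation between rendezvous numbers and energy was studied by Wolf \cite{W97} and placed in a general potential theoretic setting by Farkas and R\'{e}v\'{e}sz \cite{FRa,FRb}. Nickolas and Yost \cite{NY88} showed that for the Euclidean norm on $\R^n$, the supremum of $r(K)/\diam(K)$ lies between $n/(n+1)$ and $\sqrt{n/(n+1)}$. Finch \cite{F26a,F26b} has recently made high precision computations for Euclidean curves and surfaces. We have not found the sharp constant for general norms in the literature. Earlier work on unit spheres is described in Section~\ref{sec:spheres}.

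Our proof of the isodiametric inequality uses the translates of a convex hull by its own points. That construction is due to Danzer and Gr\"{u}nbaum \cite{DG62} and underlies Petty's theorem. In those works the translates have disjoint interiors. Here they overlap, and the overlap is controlled by distance.

The cap estimate resembles the $1$-dimensional argument in \cite[Theorem 2]{CL24}, where a set is compared with an interval by using accumulated measure as a coordinate. We use accumulated area along each planar section of the sphere. Decomposing cone measure along such sections goes back to Gromov and Milman \cite{GM87}.

\section{\bf Connected sets of given diameter}
\label{sec:sets}

Write $Q=[0,1]^n$. Its \textbf{skeleton} is the union of its closed $1$-dimensional edges.
\begin{theorem}[Maximizing rendezvous number for given diameter] \label{th:gross}
Let $n \geq 1$. If $K \subset X$ is compact and connected and has more than one point then
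\[
\frac{r(K)}{\diam(K)} \leq 1-2^{-n} .
\]
Equality holds if and only if $X$ is isometric to $\ell_\infty^n$ and, after applying the isometry and a translation and dilation, $K$ lies in the skeleton of $Q$ and contains all its vertices.
\end{theorem}
The proof is in Section~\ref{sec:additional}. Every spanning tree of the skeleton is a maximizer, and so is every Hamiltonian cycle. Thus the constant does not improve if one restricts to arcs, or to simple closed curves when $n \geq 2$.

In view of \eqref{eq:link}, the essential task is to bound the capacity. Connectedness plays no role in that part.
\begin{theorem}[Isodiametric inequality for capacity when $q \leq -1$] \label{th:capacity}
Let $n \geq 1$ and $q \leq -1$. If $K \subset X$ is compact and has more than one point then
\[
\frac{\Capa_q(K)}{\diam(K)} \leq (1-2^{-n})^{-1/q} .
\]
Equality holds if and only if $X$ is isometric to $\ell_\infty^n$ and, after applying the isometry and a translation and dilation, $\{0,1\}^n \subset K \subset Q$. In that case the only $q$-equilibrium measure is the uniform measure on $\{0,1\}^n$.
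\end{theorem}
See Section~\ref{sec:capacityproof} for the proof. The Euclidean counterpart has $n/(n+1)$ in place of $1-2^{-n}$ and holds for $q \leq -2$; see \cite[Proposition 16]{CL24}, where it is credited to Lim and McCann. The range $q \leq -1$ in Theorem~\ref{th:capacity} is the largest possible among negative exponents, by an example in Section~\ref{sec:examples}.

The method also gives an exact answer for each finite number of points. It is a normed space version of the problem on sums of distances under a diameter constraint, studied for squared Euclidean distances by Witsenhausen \cite{Wi74}.
\begin{proposition}[Maximizing the sum of distances] \label{pr:finite}
Suppose $x_1,\dots,x_N \in X$ have mutual distances at most $1$, and let $k=\lfloor N/2^n \rfloor$. Then
\[
\sum_{i<j} \|x_i-x_j\| \leq \binom{N}{2} - kN + 2^n \binom{k+1}{2} .
\]
Equality holds in $\ell_\infty^n$ when each vertex of $Q$ carries $k$ or $k+1$ of the points and no points lie elsewhere.
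\end{proposition}
The short proof is in Section~\ref{sec:additional}.

\section{\bf Unit spheres}
\label{sec:spheres}

Now let $n \geq 2$, so that $S$ is connected. Rendezvous numbers of unit spheres stay much farther from the diameter than Theorem~\ref{th:gross} would allow, and the cube is no longer the best shape when $n \geq 3$.
\begin{conjecture}[Wolf; see \cite{W94,W95,W99}] \label{conj:wolf}
The unit sphere of an $n$-dimensional real normed space satisfies $r(S) \leq 2-1/n$, with equality only for $\ell_1^n$.
\end{conjecture}
Wolf proved both assertions for spaces with a $1$-unconditional basis \cite{W95} and for spaces that embed isometrically in $L^1$ \cite{W99}. Hinrichs \cite{H02} then proved the inequality for all norms, using the John ellipsoid. As far as we know, the equality statement has been published only for Wolf's special classes. It holds in general.
\begin{theorem}[The cross-polytope is the unique maximizer] \label{th:wolf}
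Let $n \geq 2$. Then $r(S) \leq 2-1/n$, and equality holds if and only if $X$ is isometric to $\ell_1^n$.
\end{theorem}
The proof in Section~\ref{sec:wolfproof} recovers Hinrichs's inequality by a different route, with cone measure as the trial measure. The advantage is that one can control the whole distribution of the distance and identify exactly when the estimate is sharp.

A point $x \in S$ is called a \textbf{spear} \cite{KMMP18} if
\[
\max \big( \|y+x\|, \|y-x\| \big) = 2 \qquad \text{for all } y \in S .
\]
The vertices of the unit balls of $\ell_1^n$ and $\ell_\infty^n$ are examples. Denote the cap of radius $\rho$ at $x$ by $S(x,\rho) = \{ y \in S : \|y-x\| \leq \rho \}$.
\begin{theorem}[Minimizing the cone measure of a cap] \label{th:caps}
Let $n \geq 2$ and $x \in S$. Then
\begin{equation} \label{eq:caps}
\sigma\big(S(x,\rho)\big) \geq \frac12 \left( \frac{\rho}{2} \right)^{\! n-1} , \qquad 0<\rho<2 .
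\end{equation}
Moreover, the following are equivalent:

(i) equality holds in \eqref{eq:caps} for every $\rho \in (0,2)$;

(ii) $\sigma \{ y \in S : \|y-x\|<2 \} = 1/2$;

(iii) $x$ is a spear.
\end{theorem}
The theorem is proved in Section~\ref{sec:capsproof}. For the Euclidean norm, \eqref{eq:caps} is a familiar non-sharp estimate \cite[Lecture 2]{B97}. Theorem~\ref{th:caps} says it holds for every norm and is optimal in that generality.
\begin{corollary}[Riesz potentials of cone measure] \label{co:potential}
Let $n \geq 2$, $q<0$ and $\tau=|q|$. For every $x \in S$,
\[
\int_S \|x-y\|^{\tau} \, d\sigma(y) \leq 2^\tau \left( 1 - \frac{\tau}{2(n-1+\tau)} \right) ,
\]
with equality if and only if $x$ is a spear. In particular, $U^\sigma \leq 2-1/n$ on $S$.
\end{corollary}
See Section~\ref{sec:additional} for the proof.

\section{\bf Examples and open problems}
\label{sec:examples}

\subsection*{Vertices of the cube}
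Let $\nu$ be the uniform probability measure on $\{0,1\}^n \subset \ell_\infty^n$. Given $x \in Q$, list the numbers $\min(x_i,1-x_i)$ in decreasing order as $s_1 \geq \dots \geq s_n$. For $t>0$, count the vertices $v$ with $1-\|x-v\|>t$. There are none if $t \geq 1-s_1$, and otherwise there are
\[
2^{\#\{ i \,:\, s_i>t \}} = 1 + \sum_{i \,:\, s_i>t} 2^{i-1} .
\]
Integrating with respect to $t$ gives $\sum_v (1-\|x-v\|) = 1-s_1+\sum_{i=1}^n 2^{i-1} s_i$, and so
\begin{equation} \label{eq:cube}
U^\nu(x) = 1 - 2^{-n} - 2^{-n} \sum_{i=2}^n 2^{i-1} s_i , \qquad x \in Q .
\end{equation}
Hence $U^\nu$ equals $1-2^{-n}$ on the skeleton and is strictly smaller on the rest of $Q$.

\subsection*{Failure of Theorem~\ref{th:capacity} when $-1<q<0$}
Let $\tau=|q|<1$. For the kernel $\|x-y\|^\tau$, the measure $\nu$ has energy $1-2^{-n}$. Its potential at the midpoint of an edge is
\[
2^{-n}(2^n-2+2^{1-\tau})>1-2^{-n} .
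\]
Mixing $\nu$ with a small point mass at that midpoint therefore raises the energy. Thus $\Capa_q(Q)>(1-2^{-n})^{-1/q}$, although $Q$ has diameter $1$.

\subsection*{Vertices of the cross-polytope}
In $\ell_1^n$, a unit vector $y$ satisfies $\|y+e_i\|+\|y-e_i\|=4-2|y_i|$. Hence the uniform measure on $\{ \pm e_1,\dots,\pm e_n \}$ has constant potential $2-1/n$ on $S$. By Theorem~\ref{th:minimax} we get $r(S)=2-1/n$, the value found by Wolf \cite{W94}.

\subsection*{Open problems}
Which normed space maximizes $q$-capacity for given diameter when $-1<q<0$? The example above rules out the vertex measure, but the solid cube in $\ell_\infty^n$ remains a candidate.

For the Euclidean norm, the maximum of $r(K)/\diam(K)$ is unknown even in the plane. There the boundary of the Reuleaux triangle has long been the benchmark, with value about $0.6675$; see \cite{CMY86,F26b}. Theorem~\ref{th:gross} does not improve the known Euclidean bounds.

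\section{\bf Proof of Theorem~\ref{th:capacity}: overlapping translates}
\label{sec:capacityproof}

Rescale so that $\diam(K)=1$ and translate so that $0 \in K$. Since $-q \geq 1$, we have $\|x-y\|^{-q} \leq \|x-y\|$ for $x,y \in K$. For the inequality it therefore suffices to show
\begin{equation} \label{eq:energy}
\int_K \! \int_K \|x-y\| \, d\mu d\mu \leq 1-2^{-n}
\end{equation}
for every probability measure $\mu$ on $K$.

Let $C$ be the convex hull of $K$, which is compact and has diameter $1$. Let $Y$ be its linear span, with dimension $m \in [1,n]$. Normalize Lebesgue measure $|\cdot|$ on $Y$ so that $|C|=1$, and define the continuous function
\[
g(v) = |C \cap (C+v)| , \qquad v \in Y .
\]

\subsubsection*{\textsc{Step 1}. If $\|v\| \leq 1$ then $g(v) \leq 1-\|v\|$.} \

\textsc{Proof}. The case $v=0$ is clear. Otherwise, consider a line parallel to $v$ that meets $C$ in a chord of length $\ell$, measured in the norm. Then $\ell \leq 1$, and the line meets $C \cap (C+v)$ in a set of length
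\begin{equation} \label{eq:chord}
(\ell-\|v\|)_+ \leq \ell \, (1-\|v\|) .
\end{equation}
Now integrate over all lines parallel to $v$, using Fubini's theorem.

\subsubsection*{\textsc{Step 2}. The average overlap is at least $2^{-m}$.} \

\textsc{Proof}. Let $F(z) = \int_K 1_C(z-y) \, d\mu(y)$ for $z \in Y$. This function has integral $1$. It vanishes outside $C+C=2C$, a set of measure $2^m$. By Fubini and Cauchy--Schwarz,
\begin{equation} \label{eq:CS}
\int_K \! \int_K g(x-y) \, d\mu d\mu = \int_{2C} F(z)^2 \, dz \geq 2^{-m} \geq 2^{-n} .
\end{equation}
Together with Step 1, this proves \eqref{eq:energy}.

\subsection*{Equality statements}
``$\Longleftarrow$'' If $\{0,1\}^n \subset K \subset Q$ in $\ell_\infty^n$ then $K$ has diameter $1$, and the uniform measure on the vertices has $q$-energy $1-2^{-n}$.

\smallskip
``$\Longrightarrow$'' Suppose equality holds in the theorem, and let $\mu$ be any $q$-equilibrium measure. Then equality holds in \eqref{eq:energy}, and hence in both steps. Thus $m=n$,
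\begin{equation} \label{eq:flat}
F=2^{-n} \quad \text{almost everywhere on } 2C ,
\end{equation}
and by continuity, $g(x-y)=1-\|x-y\|$ for all $x,y \in \supp \mu$.

We claim that distinct points of $\supp \mu$ are at distance $1$. Suppose instead that $x,y \in \supp \mu$ and $v=x-y$ satisfies $0<\|v\|<1$. Put $u=v/\|v\|$ and choose a subspace $H$ complementary to $\R u$. Write
\[
C = \{ w+su : w \in P, \ \alpha(w) \leq s \leq \beta(w) \} ,
\]
where $P \subset H$ is the projection of $C$, the function $\alpha$ is convex, and $\beta$ is concave. On the interior of $P$ these functions are continuous and $0<\beta-\alpha \leq 1$.

Inequality \eqref{eq:chord} is strict whenever $0<\ell<1$. Since $g(v)=1-\|v\|$, we must have $\beta-\alpha=1$ throughout the interior of $P$. Hence $\alpha$ is both convex and concave there, and so agrees there with an affine function $\alpha_0$ on $H$. The affine function
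\[
f(w+su)=s-\alpha_0(w)
\]
maps $C$ into $[0,1]$, and it carries the uniform distribution on $C$ to the uniform distribution on $[0,1]$.

Take independent random points $W$ and $Z$, where $W$ has law $\mu$ and $Z$ is uniform on $C$. Their sum has density $F$, and so \eqref{eq:flat} says that $(W+Z)/2$ is uniform on $C$. Applying $f$ and taking variances gives
\[
\frac14 \left( \Var f(W) + \frac{1}{12} \right) = \frac{1}{12} , \qquad \text{that is,} \qquad \Var f(W)=\frac14 .
\]
A random variable in $[0,1]$ with variance $1/4$ takes only the values $0$ and $1$, almost surely. Hence $f \in \{0,1\}$ on $\supp \mu$. But $f(x)-f(y)=\|v\| \in (0,1)$. This contradiction proves the claim.

Thus $\supp \mu$ is an equilateral set $\{x_1,\dots,x_k\}$ with common distance $1$. Let $m_i>0$ be the mass at $x_i$. Since $F \geq m_i$ on $C+x_i$, equation \eqref{eq:flat} gives $m_i \leq 2^{-n}$. Equality in \eqref{eq:energy} says that
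\[
\sum_i m_i^2 = 2^{-n} = 2^{-n} \sum_i m_i .
\]
Therefore $m_i=2^{-n}$ for every $i$, and $k=2^n$.

By Theorem~\ref{th:petty}, $X$ is isometric to $\ell_\infty^n$, and after the isometry and a translation we have $\supp \mu=\{0,1\}^n$. Finally, $K \subset Q$ because every point of $K$ is within distance $1$ of every vertex.

\section{\bf Proof of Theorem~\ref{th:caps}: parametrizing by area}
\label{sec:capsproof}

Fix $x \in S$. Choose a subspace $H$ complementary to $\R x$, give it an auxiliary Euclidean structure, and let $\Omega$ be its Euclidean unit sphere with surface measure $d\omega$. When $n=2$, this means two points with counting measure. Each point outside $\R x$ can be written uniquely as $sx+t\omega$ with $s \in \R$, $t>0$ and $\omega \in \Omega$. In these coordinates, Lebesgue measure is a constant multiple of $t^{n-2} \, ds \, dt \, d\omega$.

For the moment fix $\omega$, and identify the span of $x$ and $\omega$ with the $st$-plane. The ball $B$ meets this plane in a centrally symmetric convex disk $D$. Write $2A$ for its area. Parametrize the upper half of $\partial D$, from $x$ to $-x$, by
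\[
\gamma(a) = \big( s(a),t(a) \big) , \qquad 0 \leq a \leq 1 ,
\]
in such a way that the sector of $D$ between $x$ and $\gamma(a)$ has area $aA$.

The radial function of $D$ is positive and Lipschitz. Hence $\gamma$ is Lipschitz, and
\[
\det \big( \gamma(a),\gamma'(a) \big) = 2A
\]
for almost every $a \in (0,1)$. For such $a$, the tangent line at $\gamma(a)$ supports $D$. Thus the linear functional
\[
f_a(z) = \frac{\det(z,\gamma'(a))}{2A}
\]
satisfies $f_a(\gamma(a))=1$ and $|f_a(z)| \leq \|z\|$ for all $z$ in the plane.

\subsubsection*{\textsc{Step 1}. $\|\gamma(a)-\gamma(b)\| \leq 4|a-b|$ for all $a,b \in [0,1]$.} \

\textsc{Proof}. Use coordinates $z=\xi \gamma(a)+\eta \gamma'(a)$, in which the area element is $2A \, d\xi d\eta$. On $D$ we have $|\xi|=|f_a(z)| \leq 1$. For fixed $\xi$, the variable $\eta$ ranges over an interval of length at most $2/\|\gamma'(a)\|$, because $D$ has diameter $2$. Hence
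\[
2A \leq 2A \cdot 2 \cdot \frac{2}{\|\gamma'(a)\|} .
\]
So $\|\gamma'\| \leq 4$ almost everywhere, and the step follows by integration.

\subsubsection*{\textsc{Step 2}. The height $t(a)$ is concave on $[0,1]$.} \

\textsc{Proof}. Since $x=(1,0)$, we have $t'(a)=2A f_a(x)$. Consider the convex function $\phi(c)=\|\omega+cx\|$, and put $c(a)=s(a)/t(a)$. The vector $\omega+c(a)x$ is a positive multiple of $\gamma(a)$, and so
\[
\phi(c) \geq f_a(\omega+cx) = \phi\big(c(a)\big) + \big(c-c(a)\big) f_a(x) , \qquad c \in \R .
\]
That is, $t'(a)/2A$ is a subgradient of $\phi$ at $c(a)$. Now $c(a)$ is the cotangent of the polar angle, and so it is strictly decreasing in $a$. Subgradients of a convex function are monotone. Therefore $t'$ is nonincreasing on a set of full measure, and the Lipschitz function $t$ is concave.

\subsubsection*{\textsc{Step 3:} Conclusion} \

Restore the dependence on $\omega$. The substitution $(s,t)=\lambda \gamma_\omega(a)$ has Jacobian $2A_\omega \lambda$. Integrating over $0<\lambda \leq 1$ shows for each Borel set $E \subset S$ that
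\begin{equation} \label{eq:cone}
\sigma(E) = \kappa \int_\Omega A_\omega \int_0^1 1_E\big(\gamma_\omega(a)\big) \, t_\omega(a)^{n-2} \, da \, d\omega ,
\end{equation}
where $\kappa>0$ does not depend on $E$.

Let $\theta=\rho/2 \in (0,1)$. By Step 1, the point $\gamma_\omega(a)$ lies in $S(x,\rho)$ when $a \leq \theta/2$, and in $S(-x,\rho)$ when $a \geq 1-\theta/2$. By Step 2 and the fact that $t_\omega(0)=0$, we have $t_\omega(\theta a) \geq \theta \, t_\omega(a)$. Hence
\begin{equation} \label{eq:contract}
\int_0^{\theta/2} t_\omega(a)^{n-2} \, da = \theta \int_0^{1/2} t_\omega(\theta a)^{n-2} \, da \geq \theta^{n-1} \int_0^{1/2} t_\omega(a)^{n-2} \, da .
\end{equation}
Since $t_\omega(1)=0$ as well, the integral over $[1-\theta/2,1]$ is likewise at least $\theta^{n-1}$ times the integral over $[1/2,1]$. Adding the two estimates and using \eqref{eq:cone}, we find
\[
\sigma\big(S(x,\rho)\big) + \sigma\big(S(-x,\rho)\big) \geq \theta^{n-1} \sigma(S) = \theta^{n-1} .
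\]
The two caps have the same measure by symmetry, which proves \eqref{eq:caps}.

\subsection*{Equality statements}
For (i)$\,\Rightarrow\,$(ii), let $\rho \nearrow 2$.

\smallskip
(ii)$\,\Rightarrow\,$(iii). Let $E=\{ y \in S : \|y-x\|<2 \}$. By Step 1, the union $E \cup (-E)$ contains $\gamma_\omega(a)$ whenever $a \neq 1/2$, and so it has full measure by \eqref{eq:cone}. Each of $E$ and $-E$ has measure $1/2$. Hence the relatively open set $E \cap (-E)$ has measure zero and must be empty. This says that $x$ is a spear.

\smallskip
(iii)$\,\Rightarrow\,$(i). Fix $\omega$. By Lemma~\ref{le:spear}(a) in the Appendix, the function $\phi$ in Step 2 has slope $\pm 1$ except at one point. Thus $|t'|=2A$ almost everywhere. Concavity and the zero boundary values force $t(a)=2A \min(a,1-a)$. So equality holds in \eqref{eq:contract} and in its counterpart at the other end.

If $a>1/2$ then $\|\gamma(a)+x\|<2$ by Step 1, and so $\|\gamma(a)-x\|=2$ by the spear property. By continuity the same holds at $a=1/2$. For $a \leq 1/2$, Step 1 now gives
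\[
4a \geq \|\gamma(a)-x\| \geq 2 - \|\gamma(1/2)-\gamma(a)\| \geq 4a .
\]
Therefore $\gamma(a) \in S(x,\rho)$ precisely when $a \leq \theta/2$. In the same way, $\gamma(a) \in S(-x,\rho)$ precisely when $a \geq 1-\theta/2$. Every inequality in Step 3 is thus an equality.

\section{\bf Proof of Theorem~\ref{th:wolf}: recognizing the cross-polytope}
\label{sec:wolfproof}

Theorem~\ref{th:minimax} and Corollary~\ref{co:potential} give $r(S) \leq \max_S U^\sigma \leq 2-1/n$. Equality holds for $\ell_1^n$ by Section~\ref{sec:examples}.

Suppose from now on that $r(S)=2-1/n$, and let $\mu$ be optimal for $S$. Its reflection in the origin is optimal too, and so after averaging we may assume $\mu$ is symmetric.

\subsubsection*{\textsc{Step 1}. $U^\mu=2-1/n$ on all of $S$, and every point of $\supp \mu$ is a spear.} \

\textsc{Proof}. By optimality, Fubini's theorem and Corollary~\ref{co:potential},
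\[
2-\frac1n \leq \int_S U^\mu \, d\sigma = \int_S U^\sigma \, d\mu \leq 2-\frac1n .
\]
Both potentials are continuous, and $\sigma$ has full support. Hence $U^\mu=2-1/n$ on $S$ and $U^\sigma=2-1/n$ on $\supp \mu$. Now apply the equality statement of Corollary~\ref{co:potential}.

\subsubsection*{\textsc{Step 2}. $\mu$ is the uniform measure on a set of $2n$ points $\pm x_1,\dots,\pm x_n$.} \

\textsc{Proof}. Distinct spears are at distance $2$, by Lemma~\ref{le:spear}(c). For each $x \in \supp \mu$ we therefore have
\[
2-\frac1n = U^\mu(x) = 2\big( 1-\mu(\{x\}) \big) ,
\]
so that $\mu(\{x\})=1/(2n)$. The support thus has $2n$ points, and it is symmetric.

\subsubsection*{\textsc{Step 3}. The seminorms $d_i(y)=\dist(y,\R x_i)$ satisfy}
\begin{equation} \label{eq:seminorms}
\sum_{i=1}^n d_i(y) = (n-1)\|y\| , \qquad y \in X .
\end{equation}

\textsc{Proof}. By homogeneity we may take $y \in S$. Lemma~\ref{le:spear}(a) gives a number $c_i$ such that
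\[
\|y+cx_i\|=d_i(y)+|c-c_i| , \qquad c \in \R .
\]
Taking $c=0$ shows $|c_i| \leq 1$. Taking $c=\pm 1$ then shows $\|y+x_i\|+\|y-x_i\|=2d_i(y)+2$. By Steps 1 and 2,
\[
2-\frac1n = U^\mu(y) = 1+\frac1n \sum_{i=1}^n d_i(y) ,
\]
which is \eqref{eq:seminorms}.

\subsubsection*{\textsc{Step 4:} Conclusion} \

Let $y$ be a smooth point of the norm and $f$ its unique norming functional; these terms are recalled in the Appendix. By Lemma~\ref{le:spear}(b), each number $\varepsilon_j=f(x_j)$ equals $\pm 1$.

By Hahn--Banach, choose linear functionals $h_i$ with $|h_i| \leq d_i$ and $h_i(y)=d_i(y)$. Identity \eqref{eq:seminorms} shows that $(n-1)^{-1} \sum_i h_i$ is a norming functional for $y$. By uniqueness,
\[
\sum_{i=1}^n h_i = (n-1) f .
\]
Evaluate this equation at $x_j$. We have $h_j(x_j)=0$ because $d_j(x_j)=0$, and $|h_i(x_j)| \leq \|x_j\|=1$ for $i \neq j$. These $n-1$ remaining terms sum to $(n-1)\varepsilon_j$, and so each of them equals $\varepsilon_j$. Consequently
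\begin{equation} \label{eq:dual}
(f-h_i)(x_j) =
\begin{cases}
\varepsilon_i , & j=i , \\
0 , & j \neq i .
\end{cases}
\end{equation}
In particular, $x_1,\dots,x_n$ are linearly independent and form a basis of $X$.

Write $y=\sum_j y_j x_j$. By \eqref{eq:dual},
\[
\varepsilon_i y_i = (f-h_i)(y) = \|y\|-d_i(y) \geq 0 ,
\]
so that $\varepsilon_i y_i=|y_i|$. Hence
\[
\|y\| = f(y) = \sum_{i=1}^n \varepsilon_i y_i = \sum_{i=1}^n |y_i| .
\]
The basis does not depend on $y$, and smooth points are dense. Thus $\|y\|=\sum_i |y_i|$ for all $y \in X$, meaning $X$ is isometric to $\ell_1^n$.

\section{\bf Additional proofs}
\label{sec:additional}

Nothing in this section depends on Theorem~\ref{th:wolf}.

\subsection*{Proof of Theorem~\ref{th:gross}}
The inequality follows from \eqref{eq:link} and Theorem~\ref{th:capacity} with $q=-1$.

Suppose equality holds, and let $\mu$ be optimal for $K$. By \eqref{eq:link}, equality holds in Theorem~\ref{th:capacity} and $\mu$ is a $(-1)$-equilibrium measure. Hence we may assume that $X=\ell_\infty^n$ and $\{0,1\}^n \subset K \subset Q$, and that $\mu$ is the vertex measure $\nu$. Optimality says $U^\nu \geq 1-2^{-n}$ on $K$. By \eqref{eq:cube}, $K$ lies in the skeleton.

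Conversely, suppose $K$ is a compact connected subset of the skeleton that contains all the vertices. Then $\diam(K)=1$, and $\nu$ is a probability measure on $K$ whose potential equals $1-2^{-n}$ everywhere on $K$. Theorem~\ref{th:minimax} gives $r(K)=1-2^{-n}$.

\subsection*{Proof of Proposition~\ref{pr:finite}}
When the points are shared evenly among the vertices of $Q$, exactly $kN-2^n\binom{k+1}{2}$ pairs coincide and all other pairs have distance $1$. This proves the equality statement, and shows that the bound is nonnegative. Thus for the inequality we may assume the points do not all coincide.

Translate so that $x_1=0$, and define $C$, $Y$, $m$ and $g$ as in Section~\ref{sec:capacityproof} for $K=\{x_1,\dots,x_N\}$. Step 1 of that section used only that $\diam(C) \leq 1$. The function $F=\sum_i 1_{C+x_i}$ vanishes outside $2C$ and has integral $N$. Since it is integer valued,
\[
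\binom{F}{2} - kF + \binom{k+1}{2} = \frac{(F-k)(F-k-1)}{2} \geq 0 .
\]
Integrating over $2C$, which has measure $2^m \leq 2^n$, we obtain
\[
\sum_{i<j} \big( 1-\|x_i-x_j\| \big) \geq \sum_{i<j} g(x_i-x_j) = \int_{2C} \binom{F}{2} \, dz \geq kN - 2^n \binom{k+1}{2} .
\]
Rearranging gives the proposition.

\subsection*{Proof of Corollary~\ref{co:potential}}
Distances on $S$ are at most $2$, and so
\[
\int_S \|x-y\|^\tau \, d\sigma(y) = 2^\tau - \int_0^2 \tau \rho^{\tau-1} \, \sigma\big(S(x,\rho)\big) \, d\rho .
\]
Inserting \eqref{eq:caps} gives the stated bound, with equality if $x$ is a spear.

Conversely, equality in the corollary forces equality in \eqref{eq:caps} for almost every $\rho$. Letting $\rho \nearrow 2$ through such values gives condition (ii) of Theorem~\ref{th:caps}, and so $x$ is a spear.

\appendix

\section{\bf Facts about spears}
\label{sec:background}

A \textbf{norming functional} for $y \neq 0$ is a linear functional $f$ with $f(y)=\|y\|$ and $|f| \leq \|\cdot\|$. The point $y$ is \textbf{smooth} if the norm is differentiable there. In that case the derivative is the only norming functional. Convex functions on $\R^n$ are differentiable almost everywhere, and so smooth points are dense.

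The following elementary facts belong to the theory developed in \cite{KMMP18}. We prove them in the form needed above.
\begin{lemma}[The norm along a spear] \label{le:spear}
Let $x \in S$ be a spear.

(a) For each $y \in X$ there is a number $c_0$ such that $\|y+cx\|=\dist(y,\R x)+|c-c_0|$ for all $c \in \R$.

(b) If $f$ is the norming functional of a smooth point then $f(x)=\pm 1$.

(c) If $x' \neq x$ is another spear then $\|x-x'\|=2$.
\end{lemma}
\begin{proof}
First we show that
\begin{equation} \label{eq:spear}
\max \big( \|z+hx\|, \|z-hx\| \big) = \|z\|+h , \qquad z \in X, \ h>0 .
\end{equation}
The case $z=0$ is clear. Otherwise put $u=z/\|z\|$, and choose a sign $\varepsilon$ with $\|u+\varepsilon x\|=2$. A norming functional for $u+\varepsilon x$ must equal $1$ at both $u$ and $\varepsilon x$. Applying it to $z+\varepsilon h x$ gives ``$\geq$'' in \eqref{eq:spear}, and the triangle inequality gives ``$\leq$''.

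(a) The function $\phi(c)=\|y+cx\|$ is convex and tends to $\infty$ as $c \to \pm\infty$. By \eqref{eq:spear}, we have $|\phi'|=1$ wherever $\phi$ is differentiable. Hence $\phi$ has slope $-1$ to the left of some point $c_0$ and slope $+1$ to the right. Its minimum value is $\dist(y,\R x)$.

(b) If $y$ is smooth with norming functional $f$, then $\phi'(0)$ exists and equals $f(x)$.

(c) Choose smooth points $y_k \to x-x'$, with norming functionals $f_k$. Then $f_k(x-x') \to \|x-x'\|>0$. By part (b), each $f_k(x-x')$ belongs to $\{-2,0,2\}$, and so the limit equals $2$.
\end{proof}

\end{document}
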